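\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\smallskip\refstepcounter{punct}{\bf\thepunct. #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fl{\mathfrak l}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\ft{\mathfrak t}
\def\cH{\mathcal H}\def\cL{\mathcal L}
\def\la{\langle}\def\ra{\rangle}\def\ov{\overline}\def\wh{\widehat}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\U{\mathrm U}\def\OO{\mathrm O}
\def\epsilon{\varepsilon}\def\phi{\varphi}\def\kappa{\varkappa}
\DeclareMathOperator{\sgn}{sign}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}
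\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
\bf\Large Separation of spectra in $L^2$ on real reductive groups\\
and on symmetric spaces $G(\C)/G(\R)$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small For an arbitrary connected reductive group $G$ over $\R$ we find the
orthogonal projectors onto all series of the Plancherel decompositions of
$L^2\bigl(G(\C)/G(\R)\bigr)$ and $L^2\bigl(G(\R)\bigr)$. They are finite sums of
iterated Hilbert transforms along coroots, applied to derivatives of constant
terms. The result also covers all connected semisimple Lie groups with finite center.}

\section{Formulas for the projectors}

\punct{Problem.} The regular representation on a reductive group, or on a
reductive symmetric space, consists of finitely many series. Gelfand and
Gindikin \cite{GG} asked for an explicit description of the corresponding
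subspaces of $L^2$. An invariant projector $\Pi$ is determined by the
distribution $f\mapsto(\Pi f)(e)$. So we look for expressions of these
distributions that involve no summation over representations.

\punct{Known approaches.} a) Hardy spaces solve the problem for $\SL(2,\R)$
\cite{GG}. In higher rank they isolate holomorphic discrete series \cite{Ol} and,
for certain spaces, a part of the most continuous series \cite{GKO}.

b) Complete answers in rank one are known for hyperboloids \cite{Gi}, \cite{Mo};
see \cite{FL} for $\SL(2,\C)/\SL(2,\R)$.

c) The closest results are due to Neretin, who treated $\GL(n,\C)/\GL(n,\R)$ in
\cite{N1} and $\U(p,q)$ in \cite{N2}. He sums explicit spherical distributions
with respect to the Plancherel measure. We know of no other higher rank cases in
which all the projectors have been found. Sums of characters over parameters also
occur in Herb's proof of the Plancherel formula \cite{He}, and relations between
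Plancherel densities of different series are studied in \cite{PV}.

\punct{Purposes of the paper.} We remove the restriction on the group in both
\cite{N1} and \cite{N2}. Theorem \ref{th:1} gives the projectors for all
spaces $G(\C)/G(\R)$ and all groups $G(\R)$. Theorem \ref{th:2} reduces the answer
to one term for each Cartan subalgebra, with explicit integer coefficients.
For $\GL(n,\C)/\GL(n,\R)$ this corrects the coefficients in \cite{N1}, see
Subsect.~\ref{ss:ex}.

\punct{The spaces.} Let $G\subset\GL(N,\C)$ be a connected reductive algebraic
group stable under complex conjugation and transposition. Every connected reductive
group over $\R$ has such a realization. Set
$$H=G\cap\GL(N,\R),\qquad U=G\cap\U(N),\qquad K=H\cap U.$$
The form $\la Y,Z\ra=\tr YZ$ identifies $\fh$ with $\fh^*$. It also normalizes the
measures on $\fh$, on $H$, and on their reductive subalgebras and subgroups.
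By $X$ we denote either of the spaces
$$X_+=H,\qquad X_-=\{g\ov g^{\,-1}:g\in G\}\simeq G/H .$$
The group $H\times H$ acts on $X_+$, and $G$ acts on $X_-$ by
$g\cdot x=gx\ov g^{\,-1}$. Put $\iota=1$ for $X_+$ and $\iota=i$ for $X_-$, so that
$\exp(\iota\fh)\subset X$. For a Levi subgroup $M\subset H$ let $X_M\subset X$ be
the space of the same kind built from $M$. A superscript $M$ marks objects related
to $X_M$.

\punct{Cartan subalgebras and series.} Write a Cartan subalgebra of $\fh$ as
$\fb=\ft\oplus\fa$, where elements of $\ft$ are elliptic (have imaginary
eigenvalues) and elements of $\fa$ are hyperbolic (have real eigenvalues). The
centralizer $M$ of $\fa$ in $H$ is called a {\it cuspidal Levi subgroup}. It
determines $\fa=\fa_M$, and it determines $\fb=\fb_M$ up to $M$-conjugacy. We choose
representatives stable under transposition. Let $W_M=W_M^H=N_H(M)/M$, and let
$R_M\subset\fa_M^*$ be the system of {\it real roots}, i.e., roots vanishing on $\ft$.

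The space $X$ is totally real in $G$, so holomorphic bi-invariant differential
operators on $G$ act on $X$. For an invariant polynomial $p$ on $\fh$, let $D_p$ be
the operator whose radial part, conjugated by the Weyl denominator, is
$p(-i\partial_Y)$ in the coordinate $\exp(\iota Y)$. Here $p(-i\partial_Y)$ multiplies
$e^{i\la\xi,Y\ra}$ by $p(\xi)$. Let $p_1,\dots,p_l$ be real homogeneous generators of
the invariants, and $\varpi=(p_1,\dots,p_l):\fh\to\R^l$. The operators $D_{p_j}$ are
symmetric and come from the center of the enveloping algebra. Hence they have a joint
spectral measure $E$ in $L^2(X)$. The sets $S_M=\varpi(\fb_M^{\rm reg})$ are disjoint for
non-conjugate $M$. We put
$$\Pi_M=E(S_M),\qquad \Theta_M(f)=(\Pi_Mf)(e),\qquad f\in C_c^\infty(X).$$
For $X_+$ the range of $\Pi_M$ is the series induced from representations of $M$
that are square integrable modulo the center. For $X_-$ we get the series of Sano
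\cite{Sa} and Harinck \cite{Ha2}. In both cases $\sum_M\Pi_M=1$.

\punct{Constant terms.} Let $P=MN$ be a parabolic subgroup of $H$. Normalize $dn$ by
$dh=dk\,dn\,dm$, where $h=knm$ and $K$ has volume 1. For generic $x\in X_M$ set
$$f_P(x)=\bigl|\det(1-\Ad x)|_{\fg/\fm_\C}\bigr|^{1/2}
\int_K\int_N f(knxn^{-1}k^{-1})\,dn\,dk .$$
After a change of variables this becomes
$|\det\Ad x|_\fn|^{1/2}\iint f(kxnk^{-1})\,dn\,dk$ for $X_+$. For $X_-$ it becomes
\begin{equation}
f_P(a\cdot e)=\mathrm{const}\,\bigl|\det\nolimits_\C\Ad a|_{\fn_\C}\bigr|
\int_K\int_{N_\C/N}f(kan\cdot e)\,dn\,dk,\qquad a\in M_\C .
\label{eq:const}
\end{equation}
Thus $f_P\in C_c^\infty(X_M)$. As usual, $f$ and $f_P$ have the same normalized
orbital integrals on $X_M$, and for a parabolic subgroup $Q\subset M$
\begin{equation}
(f_P)_Q=f_{QN},\qquad (D_pf)_P=D^M_{p|_\fm}f_P .
\label{eq:trans}
\end{equation}
The role of the differential Vandermonde of \cite{N1} is played by
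$$\nabla_P=D^M_{v_P},\qquad
v_P(\xi)=(2\pi)^{-\dim\fn}\det(\ad\xi|_\fn),\quad \xi\in\fm .$$

\punct{Operators $\Lambda$.} Let $M$ be cuspidal and $\alpha\in R_M$. The coroot
$\alpha^\vee$ is a homomorphism from $\C^\times$ to the center of $M_\C$. Define an integer
$$\kappa_\alpha=\tfrac12\sum\la\beta,\alpha^\vee\ra,$$
the sum being taken over non-real roots $\beta$ of $\fb_M$ whose restriction to $\fa_M$ is
a positive multiple of $\alpha$. The {\it Hilbert transform along $\alpha$} acts on
functions on $X_M$ by
\begin{equation}
\cH_\alpha\phi(x)=\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\Gamma
\phi\bigl(x\alpha^\vee(z)\bigr)\,\frac{z+1}{z-1}\,s_\alpha(z)\,\frac{dz}z .
\label{eq:H}
\end{equation}
For $X_-$ the contour $\Gamma$ is the unit circle and $s_\alpha=1$. For $X_+$ it is the
real axis and $s_\alpha(z)=(\sgn z)^{\kappa_\alpha}$. Let $R_M^+$ be the set of real roots in
$\fn$, and
$$\Lambda_P=\prod_{\alpha\in R_M^+}\cH_\alpha .$$
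The polynomial $v_P$ is divisible by $\prod_{R_M^+}\alpha$. So $\nabla_P$ contains the
derivative $\partial_\alpha$ along each $\alpha^\vee$, $\alpha\in R_M^+$. For $X_+$ the kernel of
$\cH_\alpha\partial_\alpha$ decreases exponentially. Therefore $\Lambda_P\nabla_P$ acts
continuously on the Harish-Chandra Schwartz space of $M$. For $X_-$ it acts on
$C_c^\infty(X_M)$.

\punct{Formulas for the projectors.}

\begin{theorem}\label{th:1}
Let $X=X_+$ or $X_-$. For every cuspidal Levi subgroup $M$,
\begin{equation}
\Theta_M(f)=\sum_{s\ge0}(-1)^s\sum_{M=L_0\supsetneq L_1\supsetneq\dots\supsetneq L_s}
\frac{\bigl(\Lambda_{P_0}\Lambda_{P_1}\cdots\Lambda_{P_s}\nabla_Pf_P\bigr)(e)}
{\#W^H_{L_0}\,\#W^{L_0}_{L_1}\cdots\#W^{L_{s-1}}_{L_s}} .
\label{eq:main}
\end{equation}
Here $L_j$, $j\ge1$, ranges over the $L_{j-1}$-conjugacy classes of proper cuspidal Levi
subgroups of $L_{j-1}$, $P_j=L_jN_j$ is any parabolic subgroup of $L_{j-1}$ with this
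Levi factor {\rm(}$L_{-1}=H${\rm)}, and $P=L_sN_s\cdots N_0$.
\end{theorem}

The sum is finite. By Theorem \ref{th:Lambda}, its terms are finite sums of
principal value integrals along linearly independent coroots. With a modified
kernel (\ref{eq:H}), formula (\ref{eq:main}) holds for all connected semisimple Lie
groups with finite center, see Subsect.~\ref{ss:cover}.

For a cuspidal $L$ and a parabolic subgroup $P$ with Levi factor $L$, set
$$T_L(f)=\frac1{\#W_L}\bigl(\Lambda_P\nabla_Pf_P\bigr)(e).$$
For an involution $w$ in the Weyl group $W(R_L)$ (we allow $w=1$), let $\ell(w)$ be its
length, $\rk w$ the dimension of its $(-1)$-eigenspace, and $L_w$ the centralizer in $H$
of the fixed subspace $\fa_L^w$.

\begin{theorem}\label{th:2}
Let $X=X_-$ with $G$ arbitrary, or let $X=X_+$ with $G$ simply laced. Then
$$\Theta_M=\sum_Lc(M,L)\,T_L,\qquad
c(M,L)=\sum_{w}(-1)^{(\ell(w)+\rk w)/2},$$
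where $L$ ranges over conjugacy classes of cuspidal Levi subgroups, and $w$ ranges over
the involutions in $W(R_L)$ such that $L_w$ is conjugate to $M$.
\end{theorem}

\punct{Examples.}\label{ss:ex} a) Let $H=\GL(n,\R)$ and $m=[n/2]$. Label the subgroup
$\GL(2,\R)^k\times\GL(1,\R)^{n-2k}$ by $k$. For both $\GL(n,\C)/\GL(n,\R)$ and $\GL(n,\R)$,
\begin{equation}
\Theta_r=\sum_{k=0}^r(-1)^{r-k}\binom{m-k}{r-k}T_k .
\label{eq:GL}
\end{equation}
For $X_-$, Harish-Chandra's limit formula shows that $T_k$ is proportional to the $k$-th
pairing in \cite[Theorem 1.1]{N1}. The coefficients printed there have the form
$a_rb_k$. They lack the factor $1/(r-k)!$, and for $n\ge4$ no normalization can absorb it.
Indeed, in the last summation of \cite[Sect.~4]{N1} each matching occurs
$\binom{m-k}{r-k}$ times rather than once.

b) Let $H=\U(p,q)$ and label $L$ by $k=\dim\fa_L$. Then $R_L=A_1^k$, and
$\Theta_r=\sum_{k\ge r}(-1)^{k-r}\binom kr T_k$. For $X_+$ these binomial coefficients appear in
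\cite{N2}. The same formula holds for $\GL(p+q,\C)/\U(p,q)$.

\punct{Remarks on the general problem.} We do not solve the problem for arbitrary
reductive symmetric spaces. The method needs invariant operators whose radial parts have
constant coefficients. Nor do we split a series further, say into holomorphic and
non-holomorphic parts. For $X_+$ with roots of two lengths we prove only the longer formula
(\ref{eq:main}), since Lemma \ref{l:parity}.b fails for $\mathrm{Sp}(4,\R)$.

\punct{Structure of the paper.} Section 2 contains the combinatorics. In Section 3 we
express each series of $X$ through one series of $X_M$. For groups this is a restatement
of Harish-Chandra's Plancherel formula. For $X_-$ we derive it from the Fourier inversion
on $\fh$. In Section 4 we invert the resulting triangular system.

\section{Skew-symmetric products of Hilbert transforms}

\punct{Multipliers.} Let $A_M$ be the torus $\exp(i\fa_M)$ for $X_-$, and the group of real
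points of the split central torus of $M$ for $X_+$. The operator $\cH_\alpha$ is a Fourier
multiplier on $A_M$; denote its symbol by $\tau_\alpha$. Let $\omega$ be a unitary character of
$A_M$. For $X_-$, if $\omega(\alpha^\vee(z))=z^n$, then $\tau_\alpha=\sgn n$. For $X_+$, if
$\omega(\alpha^\vee(z))=|z|^{i\nu}(\sgn z)^\epsilon$, then
\begin{equation}
\tau_\alpha=\frac{y^\alpha-1}{y^\alpha+1},\qquad\text{where }
y^\alpha:=(-1)^{\epsilon+\kappa_\alpha}e^{\pi\nu}.
\label{eq:tau}
\end{equation}
This follows from the Fourier transforms $2\pi i\coth\pi\nu$ and $2\pi i/\sinh\pi\nu$ of
$\coth(t/2)$ and $\tanh(t/2)$. Note that $\tau_{-\alpha}=-\tau_\alpha$. Also, $\sgn n$ is the limit of
(\ref{eq:tau}) for $y^\alpha=e^{tn}$, $t\to+\infty$. So an identity between rational functions of $y$
implies the corresponding identity for $X_-$.

\punct{Involutions.} We recall a consequence of the theory of Cayley transforms
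\cite[Sect.~VI.7]{Kn}. A Levi subgroup $M$ containing a cuspidal $L$ is cuspidal if and only if
the orthogonal complement of $\fa_M$ in $\fa_L$ is spanned by pairwise orthogonal real roots.
Hence $w\mapsto L_w$ is a bijection from the involutions in $W(R_L)$ onto the cuspidal Levi
subgroups containing $L$. The real roots of $\fb_L$ lying in $L_w$ form the system
$$R_w=\{\alpha\in R_L:w\alpha=-\alpha\},$$
and $L_{w'}\subset L_w$ means that $w'\in W(R_w)$. The subalgebras $\fb_L$ and $\fb_{L_w}$ are
conjugate under the complexification of $L_w$, which fixes $\fa_L^w$. Therefore
$R_{L_w}=\{\alpha\in R_L:w\alpha=\alpha\}$. The remaining roots of $R_L$ form quadruples
$\{\pm\alpha,\pm w\alpha\}$. Fix a positive system, and let $b(w)$ be the number of quadruples in
which $\alpha$ and $w\alpha$ have opposite signs. Then
\begin{equation}
\tfrac12\bigl(\ell(w)+\rk w\bigr)=q(w)+b(w),\qquad q(w):=\tfrac12(\#R_w^++\rk w).
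\label{eq:length}
\end{equation}
The left-hand side is the length of an involution in the sense of Richardson and Springer
\cite{RS}. The next lemma uses their pairing.

\begin{lemma}\label{l:inv}
In a nontrivial Weyl group, $\sum_{w^2=1}(-1)^{(\ell(w)+\rk w)/2}=0$.
\end{lemma}

{\sc Proof.} Fix a simple reflection $s$. If $sw\ne ws$, pair $w$ with $sws$. The length changes
by 2 and the rank is preserved. If $sw=ws$, pair $w$ with $sw$. The length and the rank change by 1
in the same direction. \hfill$\square$

\punct{Parities.}

\begin{lemma}\label{l:parity}
{\rm a)} The map $\alpha^\vee\mapsto\kappa_\alpha \bmod 2$ extends to a homomorphism on the coroot lattice of
$R_L$. So $y^\alpha$ in {\rm(\ref{eq:tau})} is multiplicative in $\alpha^\vee$.

{\rm b)} Let $G$ be simply laced, $L\subset M$ cuspidal, and $\alpha\in R_M\subset R_L$. Then the numbers
$\kappa_\alpha(L)$ and $\kappa_\alpha(M)$ computed for $L$ and for $M$ have the same parity.
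\end{lemma}

{\sc Proof.} Let $\Phi$ be the set of roots of $\fb_L$ in a Levi subgroup containing the centralizer of
$\ker\alpha\subset\fa_L$. The commuting involutions $\beta\mapsto\ov\beta$ and $\beta\mapsto-s_\alpha\beta$ act on
$\Phi$ and preserve $\la\beta,\alpha^\vee\ra$. Let $\la\beta,\alpha^\vee\ra>0$. Then the orbit of $\beta$ has four elements
unless $\beta$ is real or $\beta|_{\fa_L}$ is a multiple of $\alpha$. Hence
\begin{equation}
\sum_{\beta\in\Phi\text{ non-real},\ \la\beta,\alpha^\vee\ra>0}\la\beta,\alpha^\vee\ra
\equiv2\kappa_\alpha(L)\pmod4 .
\label{eq:mod4}
\end{equation}

a) Take for $\Phi$ all the roots. We get $\kappa_\alpha(L)\equiv\la\sum\beta,\alpha^\vee\ra\pmod 2$, where the sum
contains one root from each quadruple $\{\pm\beta,\pm\ov\beta\}$ of complex roots. This sum does not depend
on $\alpha$.

b) Let $M=L_w$, and take the roots $\Phi$ of $L_{ws_\alpha}$. The sum of all positive numbers
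$\la\beta,\alpha^\vee\ra$, $\beta\in\Phi$, does not depend on the Cartan subalgebra. Computed with $\fb_M$, it equals
$2\kappa_\alpha(M)+2$. Computed with $\fb_L$, it consists of (\ref{eq:mod4}) and the contribution of
$R_{ws_\alpha}$. This contribution is $2+(2k-4)$, where $k$ is the Coxeter number of the component containing
$\alpha$. The Weyl group of $R_{ws_\alpha}$ contains $-1$, so $k$ is even. \hfill$\square$

\punct{An expansion of $\Lambda$.} Let $R$ be a root system, $\rho$ the half-sum of its positive coroots, and
$\delta(y)=\prod_{\alpha>0}(y^{\alpha/2}-y^{-\alpha/2})$.

\begin{lemma}\label{l:skew}
A skew-symmetric Laurent polynomial whose exponents have the form $\frac12\sum_{\alpha>0}\pm\alpha^\vee$ is a constant
multiple of $\delta$.
\end{lemma}

{\sc Proof.} Only regular exponents occur. A regular coweight in the convex hull of $W\rho$ belongs to
$W\rho$. \hfill$\square$

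\smallskip
The following theorem is an analog of \cite[Theorem 2.1]{N1} for all root systems. Its proof follows an argument of
Macdonald \cite{Ma}.

\begin{theorem}\label{th:Lambda}
Let $\alpha_1,\dots,\alpha_r$ be the simple roots of $R_M^+$. On the range of $\nabla_P$,
$$\Lambda_P=2^{-r}\sum_{w\in W(R_M)}(-1)^{\ell(w)}\prod_{j=1}^r\bigl(1+\cH_{w\alpha_j}\bigr).$$
\end{theorem}

{\sc Proof.} By Lemma \ref{l:parity}.a it suffices to verify that
$$\prod_{\alpha>0}\frac{y^\alpha-1}{y^\alpha+1}=\sum_w(-1)^{\ell(w)}\prod_{j=1}^r\frac1{1+y^{-w\alpha_j}} .$$
Multiply by the symmetric function $\prod_{\alpha>0}(y^{\alpha/2}+y^{-\alpha/2})$. The left-hand side becomes $\delta$, and
Lemma \ref{l:skew} applies to the right-hand side. So the two sides are proportional. Both tend to 1 as all
$y^{\alpha_j}\to\infty$. \hfill$\square$

\section{The Plancherel formula}

\punct{Reduction to a Levi subgroup.}

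\begin{theorem}\label{th:descent}
We have $\sum_M\Pi_M=1$, and for every cuspidal $M$
\begin{equation}
\Theta_M(f)=\frac1{\#W_M}\,\Theta^M_M\bigl(\Lambda_P\nabla_Pf_P\bigr).
\label{eq:descent}
\end{equation}
For $X_+$ this holds for all Schwartz functions $f$.
\end{theorem}

The non-real roots of $\fb_M$ in $\fn$ occur in conjugate pairs. Hence
\begin{equation}
|v_P(\xi)|=v_P(\xi)\prod_{\alpha\in R_M^+}\sgn\alpha(\xi),\qquad\xi\in\fb_M .
\label{eq:sign}
\end{equation}

\punct{The case of groups.}\label{ss:HC} We use Harish-Chandra's Plancherel theorem \cite{HC3}; see also
\cite{HW}. The constant factor is evaluated in \cite[Sect.~3 and Appendix]{Ar}, and we rewrite it for our
measures.

Let $\sigma$ range over the irreducible representations of $M$ that are square integrable modulo the center, and let
$d\sigma$ be the Plancherel measure of $M$, so that $\Theta_M^M(\phi)=\int\tr\sigma(\phi)\,d\sigma$. Let $i\xi_\sigma$,
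$\xi_\sigma\in\fb_M$, be the infinitesimal character, and $\nu_\alpha=\la\xi_\sigma,\alpha^\vee\ra$. Put
$\gamma_\alpha=\exp\pi(E_\alpha-E_{-\alpha})$, where $E_\alpha$, $\alpha^\vee$, $E_{-\alpha}$ is an $\mathfrak{sl}_2$-triple in $\fh$.
The operator $\frac12\bigl(\sigma(\gamma_\alpha)+\sigma(\gamma_\alpha^{-1})\bigr)$ is a scalar $c_\alpha$. Then for Schwartz functions
$f(e)=\sum_M\Theta_M(f)$, and
\begin{gather}
\Theta_M(f)=\frac1{\#W_M}\int\tr\sigma(f_P)\,\mu(\sigma)\,d\sigma,\notag\\
\mu(\sigma)=|v_P(\xi_\sigma)|\prod_{\alpha\in R_M^+}
\frac{|\sinh\pi\nu_\alpha|}{\cosh\pi\nu_\alpha+(-1)^{\kappa_\alpha}c_\alpha}.
\label{eq:mu}
\end{gather}

In $H$ we have $\gamma_\alpha=\alpha^\vee(-1)$. So the $\alpha$-th factor in (\ref{eq:mu}) is $\tau_\alpha\sgn\nu_\alpha$,
evaluated at the central character of $\sigma$. By (\ref{eq:sign}), the operator $\Lambda_P\nabla_P$ multiplies matrix
elements of $\sigma$ by $\mu(\sigma)=\mu(\sigma^*)$. This proves Theorem \ref{th:descent} for $X_+$.

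\smallskip
In the rest of the section $X=X_-$. The Plancherel formula for this space is due to Harinck \cite{Ha2}, and
induction of spherical distributions is studied in \cite{Ha1}. We need the precise form (\ref{eq:descent}) and prove it
independently. The idea of passing to the Lie algebra through the globally defined exponential map comes from
Vergne \cite{Ve} and Dooley and Wildberger \cite{DW}.

\punct{Orbital integrals on the Lie algebra.} Let $\fc$ be a Cartan subalgebra, $C$ its centralizer in $H$, and
$d(Y)=\det(\ad Y|_{\fh/\fc})$. For a Schwartz function $g$ on $\fh$ and regular $Y\in\fc$ set
$$Jg(Y)=|d(Y)|^{1/2}\int_{H/C}g(\Ad(h)Y)\,dh,\qquad
\wh g(\xi)=\int_\fh g(Y)e^{-i\la\xi,Y\ra}dY .$$
We need three results of Harish-Chandra \cite{HC1}, \cite{HC2}; see also \cite[Part I]{Va}.

\smallskip
A$^\circ$. All derivatives of $Jg$ on the regular set of $\fc$ are bounded by continuous seminorms of $g$. For
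invariant $p$ we have $J\bigl(p(-i\partial)g\bigr)=p(-i\partial)Jg$.

\smallskip
B$^\circ$. For $Y\in\fm$ let $g_P(Y)=\int_K\int_\fn g(\Ad(k)(Y+Z))\,dZ\,dk$. Then $J^Mg_P=Jg$ on $\fm$, and
$(\wh g)_P=(2\pi)^{\dim\fn}\,\wh{g_P}$.

\smallskip
C$^\circ$ (Fourier transforms of elliptic orbits). Let $M$ be cuspidal, $\fb_M=\ft\oplus\fa$, and let $\ft^+\subset\ft$ be a
Weyl chamber of $\fm$. For $\xi=\xi_\fa+\xi_\ft$ with $\xi_\ft\in\ft^+$, the value $J^M\wh\phi(\xi)$ is a finite linear combination
of integrals
\begin{equation}
\int_{\fa\times C'\times C''}
e^{-i\la\xi_\fa,Y_\fa\ra-iB'(\xi_\ft,Y')-B''(\xi_\ft,Y'')}\,J^M\phi(Y_\fa+Y'+Y'')\,dY .
\label{eq:orbit}
\end{equation}
The coefficients do not depend on $\xi$ and $\phi$. Each integral is taken over a part of a Cartan subalgebra
$\fc=\fa\oplus\fc'\oplus\fc''$ of $\fm$. The summands are orthogonal, $\fc'$ is elliptic, and $\fc''$ is hyperbolic. The cones
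$C'\subset\fc'$ and $C''\subset\fc''$ are chambers of the imaginary and of the real roots of $\fm$, and $C''$ is simplicial.
The forms $B'$, $B''$ are real and bilinear. The form $B''$ is nondegenerate in $Y''$ and nonnegative on
$\ft^+\times C''$.

\punct{Lifting from $X_-$ to the Lie algebra.} For $f\in C_c^\infty(X)$ and $Y\in\fc$ with regular $e^{iY}$, put
$$\Psi_f(Y)=\bigl|\det(1-\Ad e^{iY})|_{\fg/\fc_\C}\bigr|^{1/2}\int_{H/C}f(he^{iY}h^{-1})\,dh .$$
We have $\Psi_{D_pf}=p(-i\partial)\Psi_f$, and $\Psi^M_{f_P}=\Psi_f$ on $\fm$.

\begin{lemma}\label{l:lift}
Let $\chi=\chi_0\circ\varpi$, where $\chi_0\in C_c^\infty(\R^l)$. There is a continuous linear map $f\mapsto g$ from
$C_c^\infty(X)$ to $C_c^\infty(\fh)$ such that $Jg=\chi\Psi_f$ and $g(0)=\chi(0)f(e)$.
\end{lemma}

{\sc Proof.} Let $Z\in\fh$ be hyperbolic, $L$ its centralizer, and $P$ a parabolic subgroup with Levi factor $L$. Choose
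$\eta\in(0,\pi)$ such that distinct eigenvalues of $Z$ differ by more than $2\eta$. Let $\Omega$ be the set of $Y\in\fl$ such that all
eigenvalues of $Y-Z$ have real parts in $(-\eta,\eta)$.

The map $H\times_L\Omega\to\fh$ is an open embedding. Indeed, it is injective because $Z$ is recovered from $Y\in\Omega$ by
functional calculus, and it is a local diffeomorphism because $\ad Y$ is invertible on $\fh/\fl$. Whether $Y$ lies in the image
depends only on the conjugacy class of the hyperbolic part of $Y$, and this class is determined by $\varpi(Y)$. Since $\varpi$ is
proper on each Cartan subalgebra, the image is $\varpi^{-1}(O)$ for an open set $O\subset\R^l$. As $Z$ varies, these sets cover
$\R^l$. By a partition of unity we may assume $\supp\chi_0\subset O$.

Define a function on $\Omega$ by
$$\phi(Y)=\chi(Y)\,\Bigl|\det\frac{1-e^{i\ad Y}}{\ad Y}\Big|_{\fl_\C}\Bigr|^{1/2}
\,\bigl|\det\ad Y|_{\fh/\fl}\bigr|^{-1/2}f_P(e^{iY}).$$
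Neither determinant vanishes on $\Omega$, so $\phi$ is smooth. Its support is compact. To see this, note that $i(Y-Z)$ is the
principal logarithm of $e^{-iZ}e^{iY}$. So the set of $Y\in\ov\Omega$ with $e^{iY}\in\supp f_P$ is compact, and $\supp\chi$ does not meet
the boundary of $\Omega$. Take $\beta\in C_c^\infty(H)$ with integral 1, set
$$g(\Ad(h)Y)=\int_L\beta(hu)\,\phi(\Ad(u^{-1})Y)\,du,\qquad h\in H,\ Y\in\Omega,$$
and extend $g$ by zero. Then $Jg=|\det\ad Y|_{\fh/\fl}|^{1/2}J^L\phi=\chi\Psi_f$ on $\Omega$. If $0\in\Omega$, then $L=H$ and
$g(0)=\phi(0)=\chi(0)f(e)$. Otherwise $g(0)=\chi(0)=0$. \hfill$\square$

\punct{Construction of spectral measures.}

\begin{lemma}\label{l:measure}
For every $U$-finite $f\in C_c^\infty(X)$ there are finite complex measures $\rho_{M,f}$ on the spaces $\fb_M$ with the following
properties, where $\mu_f:=\sum_M\varpi_*\rho_{M,f}$.

{\rm a)} $\rho_{M,f}$ is carried by the regular points of finitely many affine subspaces $n+\ft$, $n\in\fa_M$.

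{\rm b)} $\mu_f(\R^l)=f(e)$ and $\mu_{D_pf}=p\,\mu_f$.

{\rm c)} $\rho_{M,f}=(\#W_M)^{-1}|v_P|\,\rho^M_{M,f_P}$.

{\rm d)} For functions of a fixed $U$-type, the restriction of $\mu_f$ to a compact set depends on $f$ linearly and continuously
in the variation norm.
\end{lemma}

{\sc Proof.} Take $\chi$ as in Lemma \ref{l:lift}, equal to 1 near 0. For $0<\epsilon\le1$ choose $g_\epsilon$ with
$Jg_\epsilon(Y)=\chi(\epsilon Y)\Psi_f(Y)$ and $g_\epsilon(0)=f(e)$. We apply the Fourier inversion, the Weyl integration formula and
B$^\circ$. Let $W(M,\fb_M)$ be the Weyl group of $\fb_M$ in $M$. We obtain $f(e)=\sum_M\int\rho_{M,\epsilon}$, where
\begin{equation}
\rho_{M,\epsilon}=\frac{(2\pi)^{-\dim\fm}}{\#W_M\,\#W(M,\fb_M)}\,|v_P(\xi)|\,|d^M(\xi)|^{1/2}\,
J^M\wh{(g_\epsilon)_P}(\xi)\,d\xi .
\label{eq:rho}
\end{equation}
By C$^\circ$, the last factor is a combination of integrals (\ref{eq:orbit}) of the function $\chi(\epsilon Y)\Psi_f(Y)$.

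Consider one such integral. Let $L$ be the centralizer of $\fa\oplus\fc''$, and $Q$ a parabolic subgroup of $H$ with Levi factor
$L$. By (\ref{eq:const}), the function $f_Q$ is finite under translations by the compact torus $\exp i(\fa\oplus\fc'')\subset U$.
Therefore
\begin{equation}
\Psi_f(Y_\fa+Y'+Y'')=\sum_ne^{i\la n,Y_\fa+Y''\ra}\psi_n(Y'),
\label{eq:finite}
\end{equation}
where $n$ ranges over a finite subset of $\fa\oplus\fc''$ determined by the $U$-types of $f$. The functions $\psi_n$ have bounded
support, since $e^{iY'}$ has real exponentials as eigenvalues. By A$^\circ$ and Lemma \ref{l:lift} for $L$, all their derivatives
are bounded on $C'$.

Now let us estimate (\ref{eq:orbit}) for a function
\begin{equation}
\theta(\epsilon Y)\,e^{i\la n,Y_\fa+Y''\ra}\psi(Y'),
\label{eq:type}
\end{equation}
where $\theta\in C_c^\infty(\fc)$ and $\psi$ is bounded with bounded support. Let $r=\dim\fa$. For any $k$, the integral over $Y_\fa$ is
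$O\bigl(\epsilon^{-r}(1+|\xi_\fa-n_\fa|/\epsilon)^{-k}\bigr)$ uniformly in $Y'$, $Y''$. Next,
$$\int_{C''}e^{-B''(\xi_\ft,Y'')}dY''=\mathrm{const}\prod_jB''(\xi_\ft,e_j)^{-1},$$
where the $e_j$ span the edges of $C''$. The forms $B''(\cdot,e_j)$ are linearly independent and nonnegative on $\ft^+$. So on $\ft^+$
they are nonnegative combinations of the moduli of simple roots, and the matrix of coefficients has a nonzero maximal minor. Hence
their product dominates a product of moduli of {\it distinct} simple roots. These are factors of $|d^M(\xi)|^{1/2}$. Thus the
contribution of (\ref{eq:type}) to the density (\ref{eq:rho}) is at most
\begin{equation}
C_k(1+|\xi|)^{\dim\fh}\,\epsilon^{-r}\bigl(1+|\xi_\fa-n_\fa|/\epsilon\bigr)^{-k}.
\label{eq:bound}
\end{equation}

Replacing $g_\epsilon$ by $p(-i\partial)g_\epsilon$ multiplies (\ref{eq:rho}) by $p(\xi)$. By A$^\circ$ and the Leibniz rule,
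\begin{equation}
J\bigl(p(-i\partial)g_\epsilon\bigr)=\chi(\epsilon Y)\Psi_{D_pf}(Y)+\dots,
\label{eq:leibniz}
\end{equation}
where the dots stand for finitely many functions (\ref{eq:type}) multiplied by positive powers of $\epsilon$. Take for $p$ a large power of
$1+\sum p_j^2$. Then (\ref{eq:bound}) shows that all moments of $|\rho_{M,\epsilon}|$ are bounded uniformly in $\epsilon$.

Integrate (\ref{eq:rho}) against a compactly supported continuous function. In each term substitute $\xi_\fa=n_\fa+\epsilon\zeta$. By
(\ref{eq:bound}) and dominated convergence, the limit as $\epsilon\to0$ exists. It is obtained by replacing $\chi$ by 1 and the integral over
$Y_\fa$ by $(2\pi)^r\delta(\xi_\fa-n_\fa)$. Denote the limit measure by $\rho_{M,f}$. Since the moments are bounded, the total masses
converge as well.

On each subspace $n_\fa+\ft$ the limit has a density containing the factor $|v_P||d^M|^{1/2}$. This gives a). Statement b) follows from
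$g_\epsilon(0)=f(e)$ and (\ref{eq:leibniz}). Apart from the factor $|v_P|/\#W_M$, the limit is expressed through $\Psi_f|_\fm=\Psi^M_{f_P}$ by the
same formula as for $X_M$. This gives c). Finally, on a compact set the density is bounded by a multiple of $\max_n\sup|\psi_n|$, which is a
continuous seminorm of $f$. This gives d). \hfill$\square$

\punct{Identification of the measures.} Let $Z_j$ be a basis of the real Lie algebra $\fg$, orthonormal with respect to
$\mathrm{Re}\tr ZZ^*$, and let $\cL=1-\sum Z_j^2$. This is an elliptic symmetric operator on $X$. Its symbol defines a complete metric, the
quotient of an invariant metric on $G$. By the Sobolev inequality, $|\phi(e)|\le C\|\cL^k\phi\|$ for smooth vectors $\phi\in L^2(X)$ and large
$k$. Hence
$$\nu_f(S):=(E(S)f)(e)$$
is a finite measure on $\R^l$ depending continuously on $f$. Clearly, $\nu_f(\R^l)=f(e)$ and $\nu_{D_pf}=p\,\nu_f$.

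\begin{lemma}\label{l:unique}
For $U$-finite $f$ we have $\mu_f=\nu_f$.
\end{lemma}

{\sc Proof.} We may assume that $f$ is isotypic. Up to a constant, $\cL$ is a linear combination of the Casimir operators of $G$ and $U$. So on the
given isotypic component $\cL=D_F$, where $F(\xi)=-a\la\xi,\xi\ra+b$ and $a>0$. We regard $F$ as a polynomial on $\R^l$.

The function $F$ is proper and bounded below on $\supp\mu_f$. This follows from Lemma \ref{l:measure}.a, since $-\la\xi,\xi\ra$ is positive definite
on $\ft$. The same is true on $\supp\nu_f$. Indeed, $\cL\ge1$, and Nelson's inequality $\|D_{p_j}\phi\|\le C\|\cL^k\phi\|$, see \cite{Ne}, implies
$|p_j|\le CF^k$ there. Adding a constant to $\cL$, we may assume $F\ge0$ on both supports.

Put $\lambda_f=\mu_f-\nu_f$ and $f_t=\cos(t\sqrt\cL)f$. By the finite propagation speed \cite{Ch}, $t\mapsto f_t$ is a smooth curve in
$C_c^\infty(X)$. It stays in the same isotypic component. By Lemma \ref{l:measure}.b,d, on each compact set $\lambda_{f_t}$ satisfies the equation
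$\lambda''=-F\lambda$ in the Banach space of measures. Therefore $\lambda_{f_t}=\cos(t\sqrt F)\lambda_f$. The total mass of $\lambda_{f_t}$ is zero, so
$$\int\cos(t\sqrt F)\,d\lambda_f=0\qquad\text{for all }t\in\R .$$
Hence the image of $\lambda_f$ under $F$ vanishes. Applying this to $D_pf$, we get $\int_{F\le c}p\,d\lambda_f=0$ for all polynomials $p$ and all $c$.
The set $\{F\le c\}\cap\supp\lambda_f$ is compact, and the Weierstrass theorem gives $\lambda_f=0$. \hfill$\square$

\punct{Proof of Theorem \ref{th:descent} for $X_-$.} The $U$-finite functions are dense in $C_c^\infty(X)$, and all our functionals are continuous. So
let $f$ be $U$-finite. By the last two lemmas, $\nu_f$ is carried by $\bigcup S_M$. By $G$-equivariance this gives $\sum\Pi_M=1$. Applying the lemmas to both
$X$ and $X_M$, we get
$$\Theta_M(f)=\int\rho_{M,f}=\frac1{\#W_M}\int_{S_M^M}|v_P|\,d\nu^M_{f_P}.$$
The operator $\cH_\alpha$ is the sign of the invariant operator on $X_M$ corresponding to the linear polynomial $\la\xi,\alpha^\vee\ra$. So (\ref{eq:sign})
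turns the last expression into (\ref{eq:descent}). \hfill$\square$

\section{Calculations}

\punct{Proof of Theorem \ref{th:1}.} Theorem \ref{th:descent} for the space $X_M$ gives
$$\Theta_M^M(\phi)=\phi(e)-\sum_{L\subsetneq M}\frac1{\#W_L^M}\,\Theta^L_L\bigl(\Lambda_Q\nabla_Q\phi_Q\bigr),$$
where $Q$ is a parabolic subgroup of $M$ with Levi factor $L$. We substitute this into (\ref{eq:descent}) with $\phi=\Lambda_P\nabla_Pf_P$. This is
legitimate, since $\phi$ is compactly supported for $X_-$ and is a Schwartz function for $X_+$. The map $\phi\mapsto\phi_Q$ is continuous and commutes with
translations by $A_M$. Also $v_{QN}=v_Q\cdot v_P|_\fl$. So (\ref{eq:trans}) gives
$$\Lambda_Q\nabla_Q\phi_Q=\Lambda_P\Lambda_Q\nabla_{QN}f_{QN}.$$
Now we expand $\Theta_L^L$ in the same way, and so on. The dimension drops at each step, and we arrive at (\ref{eq:main}). \hfill$\square$

\punct{Non-linear groups.}\label{ss:cover} Let $X$ be a finite covering group of an open subgroup of $H$. Every connected semisimple Lie group with finite
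center has this form. The Plancherel formula of Subsect.~\ref{ss:HC} remains valid. The element $\gamma_\alpha$ has finite order and centralizes the identity
component of $M$, and $M$ conjugates it to $\gamma_\alpha^{\pm1}$. Replace (\ref{eq:H}) by
$$\cH_\alpha\phi(x)=\frac1{\pi i}\sum_{k\in\Z}(-1)^{k(\kappa_\alpha+1)}\,\mathrm{p.v.}\!\int_\R
\phi\bigl(x\gamma_\alpha^k\exp(t\alpha^\vee)\bigr)\frac{t\,dt}{t^2+\pi^2k^2}.$$
For a linear group this is (\ref{eq:H}) again. The Fourier transform of $t/(t^2+\pi^2k^2)$ is $i\pi e^{-\pi|k\nu|}\sgn\nu$. Summing the geometric series, we
find that $\cH_\alpha$ acts on matrix elements of $\sigma$ as
$$\frac{\sinh\pi\nu_\alpha}{\cosh\pi\nu_\alpha+(-1)^{\kappa_\alpha}c_\alpha}.$$
So (\ref{eq:descent}) still holds. The product of this symbol with $\nu_\alpha$ is holomorphic and of polynomial growth in a strip. Hence
$\cH_\alpha\partial_\alpha$ has an exponentially decreasing kernel. The kernel is invariant under conjugation by $M$, so the operator commutes with
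$\phi\mapsto\phi_Q$. The proof of Theorem \ref{th:1} applies without change.

\punct{Proof of Theorem \ref{th:2}.} {\it Step 1: the term of a chain.} Fix $L$. Let $F_P$ be the restriction of $\nabla_Pf_P$ to $A_L$. By
Harish-Chandra's limit formula, the value of a function at a central point is determined by its orbital integrals (for $X_-$, use Lemma \ref{l:lift}). The
orbital integrals of $\nabla_Pf_P$ are obtained from those of $f$ by applying $v_P(-i\partial)$. So a change of $P$ multiplies $F_P$ by the same sign as $v_P$. By
(\ref{eq:sign}), $\Lambda_P$ acquires this sign too. Thus $\Phi_L:=\Lambda_PF_P$ does not depend on $P$, and $T_L(f)=\Phi_L(e)/\#W_L$.

Consider a chain $\mathcal C=(L_0\supsetneq\dots\supsetneq L_s=L)$ with $L_j=L_{w_j}$. For $X_+$, Lemma \ref{l:parity}.b shows that the operators $\cH_\alpha$ defined
for $L_j$ and for $L$ coincide. For $X_-$ this is obvious. Each root of $R_L^+$ lies in exactly one $\fn_j$. Those fixed by $w_j$ give the factors of
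$\Lambda_{P_j}$, and the others form pairs $\{\alpha,w_j\alpha\}$. Therefore the numerator in (\ref{eq:main}) equals
$$\int_{\wh A_L}m_{\mathcal C}\,\wh\Phi_L,\qquad
m_{\mathcal C}=\prod_{j=0}^s\ \prod_{\{\alpha,w_j\alpha\}}(\tau_\alpha\tau_{w_j\alpha})^{-1}.$$
Here $\wh\Phi_L$ is the Fourier transform on $A_L$. For $X_-$ we omit the characters at which some $\tau_\alpha$ vanishes, since $\wh F_P=0$ there. The function
$m_{\mathcal C}$ does not change when a pair is replaced by its negative. So it does not depend on the choice of the $P_j$, and the numerator depends only on the
$H$-conjugacy class of $\mathcal C$.

Count orbits and stabilizers successively for $L_0$, $L_1$, and so on. The total weight of this class in (\ref{eq:main}) is $(-1)^s/\#(N_{\mathcal C}/L)$, where
$N_{\mathcal C}$ is the common normalizer of all the $L_j$. The same weight arises if we sum over all chains of this class ending in $L$ and divide by $\#W_L$. Hence
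\begin{equation}
\Theta_M(f)=\sum_L\frac1{\#W_L}\int_{\wh A_L}m_{M,L}\,\wh\Phi_L,\qquad
m_{M,L}=\sum_{\mathcal C}(-1)^sm_{\mathcal C},
\label{eq:m}
\end{equation}
where $\mathcal C$ ranges over all chains ending in $L$ such that $L_0$ is conjugate to $M$.

\smallskip
{\it Step 2: the function $m_{M,L}$ is constant.} Regard it as a rational function of $y$, using (\ref{eq:tau}). The group $W(R_L)\subset W_L$ permutes the chains,
so $m_{M,L}$ is symmetric. Each $m_{\mathcal C}$ is a product of factors $(y^\alpha+1)/(y^\alpha-1)$ over distinct roots of a positive system. So Lemma \ref{l:skew}
applies to $\delta\cdot m_{M,L}$, and $m_{M,L}$ is constant. Passing to a limit, we get the same constant for $X_-$. To evaluate it, fix a positive system in $R_L$ and put
$\tau_\alpha=1$ for all $\alpha>0$.

\smallskip
{\it Step 3: the value of the constant.} For an involution $w'\in W(R_w)$, let $b_w(w')$ be the number $b(w')$ computed inside $R_w$. With the chosen values of
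$\tau_\alpha$,
$$m_{\mathcal C}=(-1)^{b(w_0)}\prod_{j=1}^s(-1)^{b_{w_{j-1}}(w_j)}.$$
Let $u(w)$ be the sum of $(-1)^s\prod_{j\ge1}(-1)^{b_{w_{j-1}}(w_j)}$ over all chains with $w_0=w$ and $w_s=1$. Then $u(1)=1$. Separating the first link of a chain and
using $b_w(w)=0$, we get
$$\sum_{w'\in W(R_w),\ w'^2=1}(-1)^{b_w(w')}u(w')=0\qquad\text{for }w\ne1 .$$
This recurrence determines $u$. By (\ref{eq:length}) and Lemma \ref{l:inv} for $W(R_w)$, the function $(-1)^{q(w)}$ satisfies it. So $u(w)=(-1)^{q(w)}$, and
$$m_{M,L}=\sum_{w:\ L_w\text{ conjugate to }M}(-1)^{b(w)+q(w)}=c(M,L).$$
Now (\ref{eq:m}) is the required formula. \hfill$\square$

\punct{Proof of (\ref{eq:GL}).} For the $k$-th Levi subgroup, $W(R_L)$ is the symmetric group on $n-2k$ letters. The subgroup $L_w$ has label $r$ exactly when $w$ is a
product of $r-k$ disjoint transpositions. Consider the $m-k$ transpositions $(12)$, $(34)$, \dots. If some of them do not commute with $w$, conjugate $w$ by the first
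such transposition. This operation is an involution and changes $\ell(w)$ by 2, so the corresponding terms cancel. The remaining $w$ are products of $r-k$
transpositions from the list. There are $\binom{m-k}{r-k}$ of them, and each has $\ell(w)=\rk w=r-k$. \hfill$\square$

\end{document}
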